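# Optimal Synthesis of Temporal Causes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new algorithm that synthesizes the temporal cause of an ω-regular effect, and we prove a matching lower bound. The algorithm of Finkbeiner, Frenkel, Metzger, and Siber complements a Büchi automaton twice. For an effect with $n$ states, its size bound is about $2^{(0.76n)^n}$ even with optimal complementation, while the best known lower bound is $2^{2^{\Omega(n)}}$. We show that the worst case is about $2^{(0.53n)^n}$. More precisely, the exponent is the number of ordered partitions of an $n$-element set, up to a factor polynomial in $n$. Our algorithm attains this bound without complementing the effect. The lower bound holds over a fixed alphabet, and it simultaneously matches the dependence on the system, the similarity relation, and the trace. We also close the gap between $2^{2^{\Omega(n)}}$ and $2^{2^{O(n\log n)}}$ for recurrence effects and for persistence effects.

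**Keywords:** Temporal causality · Cause synthesis · Büchi automata · State complexity · Universal projection

## 1 Introduction

A counterexample shows that a reactive system can fail, but it does not say which input behavior is responsible. Temporal causality, due to Coenen et al. [1], answers this question with a property of input sequences. Finkbeiner, Frenkel, Metzger, and Siber [2] proved that an ω-regular effect on a lasso-shaped trace has an ω-regular cause whenever it has a cause at all. They also showed how to construct a Büchi automaton for it. That automaton can be very large, and we determine how much of its size is unavoidable.

### 1.1 The Size of Temporal Causes

By the characterization in [2], an input sequence $\rho$ belongs to the cause if the effect holds on every system trace that is at least as close to the actual trace as $\rho$ is.

For example, suppose that a system outputs $e$ whenever exactly one of its inputs $x,y$ is set. Take the actual trace $\{x,e\}^\omega$ and the effect $\Box\Diamond e$, and compare traces by the sets of input values they change. The cause is $\Box\Diamond(x\wedge\neg y)$. The sequence $\{y\}^\omega$ also produces the effect, but it lies outside the cause, because the closer sequence $\emptyset^\omega$ does not produce it.

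The algorithm of [2] eliminates the universal quantifier over closer traces in three steps: complement the effect, project, and complement again. For an effect automaton with $n$ states, this gives the bound $2^{2^{O(n\log n)}}$. Carelli, Finkbeiner, and Siber [3] proved a lower bound of $2^{2^{\Omega(n)}}$ and pointed out the remaining gap.

The worst-case size of the first complement is known to be about $(0.76n)^n$ [4, 5]. So the three-step construction gives a bound of about $2^{(0.76n)^n}$, and a better complementation procedure cannot lower the base $0.76$ in this estimate.

### 1.2 Contributions and Structure

We show that neither bound is the right one. Let $\mathrm{Fub}(n)$ be the $n$-th Fubini number, which counts the ordered partitions of an $n$-element set. Up to a polynomial factor, it equals $(n/(e\ln 2))^n\approx(0.53n)^n$.

**Theorem 1.** *Consider a system with at most $m$ states and a lasso-shaped trace of length $\ell$. Let the similarity relation and the effect be given by nondeterministic Büchi automata (NBAs) with at most $s$ and $n\ge2$ states, respectively. Put $k=ms$.*

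*(a) One can construct an NBA that recognizes the cause, and is empty if there is no cause, with at most*
$$\ell\cdot 2^{O\left(n\,\mathrm{Fub}(n)\,k\,(n\log n+\log k)\right)}$$
*states.*

*(b) For all $n\ge8$, $m\ge13$, and $s,\ell\ge1$, there is an instance that has a cause, and every NBA for this cause has at least*
$$\ell\cdot 2^{\Omega\left(n^{-7}\,\mathrm{Fub}(n)\,k\log k\right)}$$
*states. The system is deterministic and has 15 inputs and one output. For $s=1$, the similarity relation is the standard relation $\le^{\mathit{subset}}$.*

The worst-case size is therefore $\ell\cdot2^{\,n^{\pm O(1)}\mathrm{Fub}(n)\,k\log k}$, jointly in all four parameters. The following table shows how the *logarithm* of the size depends on $n$.

| Effect class | Previous lower bound | Previous upper bound | Now |
|---|---|---|---|
| ω-regular | $2^{\Omega(n)}$ [3] | $\approx(0.76n)^n$ [2, 5] | $n^{\pm O(1)}\mathrm{Fub}(n)\approx(0.53n)^n$ |
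| Recurrence | $2^{\Omega(n)}$ [3] | $2^{O(n\log n)}$ [3] | $2^{\Theta(n\log n)}$ |
| Persistence | $2^{\Omega(n)}$ [3] | $2^{O(n\log n)}$ [2] | $2^{\Theta(n)}$ |

Section 3 explains the ideas. Section 4 develops the algorithm, and Section 5 gives the lower bounds. All proofs are in the appendix.

**Contributions.** The paper provides:

- a characterization of causes through ordered partitions of the states of the effect automaton;
- a synthesis algorithm that lowers the exponent of the size bound by a factor exponential in $n$;
- a lower bound that matches the new exponent up to a factor polynomial in $n$;
- the missing lower bound for recurrence effects, and the observation that a result of Boker and Kupferman supplies the missing upper bound for persistence effects.

## 2 Preliminaries

We use the setting of [2]. We write $[n]=\{1,\dots,n\}$, and $\Box$ and $\Diamond$ for "always" and "eventually".

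**Systems and Traces.** A system $\mathcal T=(T,t_0,\mathit{AP},\delta,\lambda)$ has a finite state set $T$ and an initial state $t_0$. Its propositions $\mathit{AP}$ are divided into inputs $I$ and outputs $O$. It has transitions $\delta:T\times2^I\to2^T$ and labels $\lambda:T\to2^O$. A word $\sigma\in(2^{\mathit{AP}})^\omega$ is a *trace* if there are states $t_1,t_2,\dots$ with $t_{i+1}\in\delta(t_i,\sigma[i]\cap I)$ and $\sigma[i]\cap O=\lambda(t_{i+1})$ for all $i\ge0$. Its input sequence is $\sigma|_I$. A word $uv^\omega$ is *lasso-shaped*, with length $|uv|$.

**Büchi Automata.** An NBA $(Q,\Sigma,Q^0,F,\Delta)$ accepts a word if some run from $Q^0$ visits $F$ infinitely often. We use two standard facts:

- An NBA with $N\ge2$ states can be complemented with $2^{O(N\log N)}$ states, whatever its alphabet [5].
- The ω-regular languages are closed under Boolean operations, and each nonempty one contains a lasso-shaped word [6].

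An ω-regular language is a *recurrence* property if a deterministic Büchi automaton recognizes it. It is a *persistence* property if its complement is a recurrence property. Recurrence properties are closed under finite unions and intersections [7].

**Temporal Causes.** A *similarity relation* assigns to each input sequence $\pi$ a partial order $\le_\pi$ on $(2^I)^\omega$ with least element $\pi$. Traces are compared through their inputs. The relation is given by an NBA over $(2^I)^3$ that accepts $(\pi,\sigma,\rho)$ iff $\sigma\le_\pi\rho$.

Let $\oplus$ denote positionwise symmetric difference. The standard relation is defined by $\sigma\le^{\mathit{subset}}_\pi\rho$ iff $(\sigma\oplus\pi)[i]\subseteq(\rho\oplus\pi)[i]$ for all $i$. It has a one-state NBA.

For a trace $\pi$ of $\mathcal T$ and an effect $\mathsf E\subseteq(2^{\mathit{AP}})^\omega$, put
$$\mathsf D=\{\rho\in(2^I)^\omega\mid \text{every trace }\sigma\text{ of }\mathcal T\text{ with }\sigma\le_\pi\rho\text{ lies in }\mathsf E\}.$$
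The following result is all we need from the theory of causality.

**Proposition 1 (Finkbeiner et al. [2, Section 5]).** *If $\mathsf D$ is nonempty, it is the unique cause of $\mathsf E$ on $\pi$. Otherwise there is no cause. If $\mathsf E$ and the similarity relation are ω-regular and $\pi$ is lasso-shaped, then $\mathsf D$ is ω-regular.*

**Ordered Partitions.** An *ordered partition* of a finite set $X$ is a surjection $P:X\to[b]$. We write $|P|=b$ and $\operatorname{dom}P=X$, and call $P^{-1}(j)$ the block with index $j$. The empty set has one ordered partition, with $b=0$. For $n\ge1$, we have [8]
$$\sum_{j=0}^n\binom nj\mathrm{Fub}(j)=2\,\mathrm{Fub}(n),\qquad \mathrm{Fub}(n)\sim\frac{n!}{2(\ln2)^{n+1}}.\tag{1}$$

## 3 Overview: The Role of Ordered Partitions

It helps to picture an opponent who wants to show that $\rho\notin\mathsf D$. The opponent picks a closer trace and must demonstrate that the effect automaton rejects it.

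### 3.1 Avoiding the Complement of the Effect

Rejection can be demonstrated by a progress measure, which assigns an ordinal to each reachable state at each time. We let the opponent reveal only how these ordinals compare at each time. This information is an ordered partition.

By Yan's lower bound [4], there are too few ordered partitions to serve as the states of a complement automaton. However, a cause automaton has a different task: it must verify that *all* attempts of the opponent fail. An attempt fails if one can follow a sequence of blocks along which the claimed measure would have to decrease infinitely often.

In principle, this sequence of blocks could depend on the opponent's entire attempt. Our main technical result is that $n$ candidates suffice, and that they need only depend on the current time and the opponent's current configuration. The cause automaton can therefore guess them for all attempts at once.

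### 3.2 Why Ordered Partitions Are Needed

For the lower bound, we let the opponent choose an ordered partition in every round of a long input sequence. A small effect automaton can force this choice to become constant eventually. We then attach to each partition its own instance of Michel's hard language for complementation [9]. The cause automaton must handle all of these instances in parallel, and their costs multiply.

## 4 Cause Synthesis

We first restate membership in $\mathsf D$ in terms of ordered partitions (Section 4.1). We then show that it has small certificates (Section 4.2) and build an automaton that guesses them (Section 4.3).

Fix $\mathcal T$ and $\pi$. Let $\mathcal A=(Q,2^{\mathit{AP}},Q^0,F,\Delta)$ be the effect automaton, and let $(Q_\le,(2^I)^3,Q^0_\le,F_\le,\Delta_\le)$ be the automaton of the similarity relation. We may assume $|Q|=n$, $|T|=m$, and $|Q_\le|=s$.

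### 4.1 Characterizing Causes by Threads

A *configuration* is a triple $(t,g,P)$, where $t\in T$, $g\in Q_\le$, and $P$ is an ordered partition of a subset of $Q$. It is *initial* if $t=t_0$, $g\in Q^0_\le$, and $\operatorname{dom}P=Q^0$. It is *fair* if $g\in F_\le$. By (1), the set $V$ of configurations has size
$$M=2k\,\mathrm{Fub}(n).$$

Let $x=(A,B)\in2^I\times2^I$ and $a\in2^{\mathit{AP}}$. There is an *$x$-edge* with label $a$ from $(t,g,P)$ to $(t',g',P')$ if

- $t'\in\delta(t,a\cap I)$ and $a\cap O=\lambda(t')$,
- $g'\in\Delta_\le(g,(A,a\cap I,B))$, and
- $\operatorname{dom}P'=\Delta(\operatorname{dom}P,a)$.

A *$\rho$-path* is an infinite path from an initial configuration whose $i$-th edge is a $(\pi[i]\cap I,\rho[i])$-edge. An infinite path is *fair* if it visits fair configurations infinitely often.

The label sequences of fair $\rho$-paths are exactly the traces $\sigma\le_\pi\rho$. Along such a path, the domains are the sets of states that $\mathcal A$ reaches on $\sigma$. Their ordered partitions are unconstrained.

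**Definition 1 (Links and Threads).** Let $e$ be an edge with label $a$ from $(t,g,P)$ to $(t',g',P')$. It *links* $j\in[|P|]$ to $j'\in[|P'|]$ if there are $q\in\operatorname{dom}P$ and $q'\in\Delta(q,a)$ with
$$P(q)\le j\qquad\text{and}\qquad j'\le P'(q').$$
The link is *strong* if $q,q'$ can be chosen so that, in addition, $q\in F$ or one of the two inequalities is strict. Otherwise the link is *tight*. Indices outside the stated ranges are never linked.

A *thread* on a path chooses an index at each position so that consecutive indices are linked. An infinite path is *covered* if some suffix of it has a thread with infinitely many strong links.

The definition immediately gives a monotonicity rule.

> **(Mon)** If $e$ links $j$ to $j'$, then it strongly links $i$ to $i'$ whenever $j\le i\le|P|$, $1\le i'\le j'$, and $(i,i')\ne(j,j')$.

**Lemma 1.** *We have $\rho\in\mathsf D$ iff every fair $\rho$-path is covered.*

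For one direction, an accepting run yields a thread under any choice of partitions. For the other, a progress measure for a rejected trace yields partitions under which the path is not covered.

### 4.2 Proving That Small Certificates Exist

A *configuration graph* is a finite directed multigraph in which each vertex carries a configuration, and each edge carries an edge between the corresponding configurations. Several vertices may carry the same configuration. The notions of Section 4.1 apply to its paths.

**Definition 2 (Pointer).** A *pointer* on a configuration graph assigns an index $\theta(v)$ to each vertex $v$, so that every edge from $v$ to $v'$ links $\theta(v)$ to $\theta(v')$. It is *tight* if all these links are tight.

A pointer thus describes a thread on every path at once. A thread that leaves a tight pointer cannot return to it.

**Lemma 2.** *If a thread on a finite path agrees with a tight pointer at both ends, then it agrees with the pointer throughout.*

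The next lemma is the central step. It passes from a separate thread for each path to one pointer for all paths.

**Lemma 3.** *Let $H$ be a strongly connected configuration graph that has an edge and a fair vertex. If every fair infinite path of $H$ is covered, then $H$ has a pointer that is not tight.*

Such a pointer covers every path that uses its strong links infinitely often. For the remaining paths, we delete the corresponding edges and apply the lemma again. By Lemma 2, each new pointer differs from all earlier ones at every vertex of its component. So the process stops after $n$ steps. We record its result as follows.

**Definition 3 (Certified Path).** Suppose that the endpoints of an edge are annotated with tuples $(j_1,\dots,j_n)$ and $(j_1',\dots,j_n')$ from $[n]^n$.

- The *level* of the edge is the least $i$ such that it does not tightly link $j_i$ to $j_i'$. If there is no such $i$, the level is $n+1$.
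- An edge of level $i\le n$ is *good* if it strongly links $j_i$ to $j_i'$. All other edges are *bad*.
- An infinite annotated path is *certified* if, for the least level $i$ that occurs infinitely often on it, only finitely many edges of level $i$ are bad.

Every certified path is covered. Indeed, its least recurring level $i$ is at most $n$, almost all of its edges link the $i$-th entries, and infinitely many do so strongly. On finite graphs, a converse holds.

**Lemma 4.** *If every fair infinite path of a configuration graph is covered, then its vertices can be annotated so that every fair infinite path is certified.*

### 4.3 The Synthesis Algorithm

A *table* is a map $\Theta:V\to[n]^n$. There are $n^{nM}$ tables. The cause automaton guesses one table per position and checks that the tables certify all fair paths.

**Refutation Automaton.** We first build an NBA $\mathcal N$ over letters $(x,\Theta,\Theta')$, where $x\in2^I\times2^I$ and $\Theta,\Theta'$ are tables. It starts in an initial configuration. On the letter $(x,\Theta,\Theta')$, it follows some $x$-edge from its current configuration $v$ to a configuration $v'$. It regards this edge as annotated with $\Theta(v)$ and $\Theta'(v')$.

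The automaton also keeps a mode from $\{0\}\cup([n+1]\times\{1,2\})$:

- It starts in mode $0$ and may move from there to any mode $(i,1)$ at any step.
- In modes $(i,1)$ and $(i,2)$, it may only follow edges of level at least $i$.
- It changes from $(i,1)$ to $(i,2)$ on a bad edge of level $i$.
- It changes from $(i,2)$ to $(i,1)$ when it leaves a fair configuration.

The accepting states are those with a fair configuration and a mode $(i,2)$. So $\mathcal N$ accepts iff it can follow a fair path that is not certified. Since the tables are part of the input, $\mathcal N$ has only $(2n+3)M$ states.

**Complement.** We complement $\mathcal N$ and obtain an NBA $\overline{\mathcal N}$ with $2^{O(nM\log(nM))}$ states.

**Cause Automaton.** The states of the final automaton $\mathcal C$ are triples $(i,\Theta,y)$. Here $i$ is a position of the lasso $\pi$, $\Theta$ is a table, and $y$ is a state of $\overline{\mathcal N}$. A state is initial if $i=0$ and $y$ is initial, and it is accepting if $y$ is accepting.

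On $B\in2^I$, the automaton guesses a table $\Theta'$ and moves to $(i',\Theta',y')$. Here $i'$ is the next position of the lasso, and $y'$ is a successor of $y$ on the letter $((\pi[i]\cap I,B),\Theta,\Theta')$.

**Proposition 2.** *The automaton $\mathcal C$ recognizes $\mathsf D$ and has $\ell\cdot2^{O(nM\log(nM))}$ states.*

We have $M=2k\,\mathrm{Fub}(n)$ and $\log(nM)=O(n\log n+\log k)$. Propositions 1 and 2 therefore give Theorem 1(a).

## 5 Optimality

We describe one family of instances (Section 5.1). We then use it for general effects (Section 5.2) and for recurrence effects (Section 5.3).

### 5.1 A Family of Hard Instances

The parameters are $r\ge2$ and $p_1,p_2,\ell\ge1$. The only output is $\mathit{err}$. The inputs are two clock signals $z_1,z_2$ and the 13 *instructions* in
$$\Gamma=\Lambda\cup\{\mathsf{begin},\mathsf{end},\mathsf{skip},\#\},$$
where
$$\Lambda=\{\mathsf{rot},\mathsf{swap},\mathsf{pass},\mathsf{jump},\mathsf{mark},\mathsf{inc}_1,\mathsf{chk}_1,\mathsf{inc}_2,\mathsf{chk}_2\}.$$
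A letter is *proper* if it contains exactly one instruction. The counters and the token automaton below read this instruction, and they treat improper letters as $\mathsf{skip}$.

**Counters.** Counter $i\in\{1,2\}$ takes values in $\mathbb Z_{p_i}\cup\{\bot\}$ and starts at $\bot$. The instruction $\mathsf{inc}_i$ adds one and leaves $\bot$ unchanged. The instruction $\mathsf{chk}_i$ *fails* unless the value is $0$ or $\bot$. If it does not fail, it sets the value to $0$.

**System.** The system is deterministic. It checks that all letters are proper, that counter 1 never fails, and that the instructions read so far form a prefix of a word in
$$(\mathsf{skip}+\#)^*\,(\mathsf{begin}\ \Lambda^*\ \mathsf{end}\ \mathsf{skip}^*\ \#\ \mathsf{skip}^*)^\omega.\tag{2}$$
At the first violation it enters a sink, which is the only state labeled $\mathit{err}$. Format (2) takes four states, so the system has $4(p_1+1)+1=4p_1+5$ states.

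**Similarity Relation.** For input sequences $\pi,\sigma,\rho$, let $\sigma\le_\pi\rho$ hold iff

- $\sigma=\rho$, or
- $\sigma\le^{\mathit{subset}}_\pi\rho$ and counter 2 never fails on $\sigma\oplus\pi$.

This relation is reflexive and contained in $\le^{\mathit{subset}}_\pi$. It is transitive because the counter condition concerns only the smaller element. So it is a partial order, and its least element is $\pi$. It has an NBA with $p_2+2$ states. For $p_2=1$ the counter cannot fail, and the relation is $\le^{\mathit{subset}}$.

**Token Automaton.** Picture $r$ tokens in cells $1,\dots,r$, with token $c$ starting in cell $c$. The instruction $\mathsf{rot}$ rotates the tokens cyclically, and $\mathsf{swap}$ exchanges the tokens in cells 1 and 2. Together they generate all permutations. The instructions $\mathsf{pass}$ and $\mathsf{jump}$ move nothing, but they *offer* a pass arc or a jump arc from the token in cell 1 to the token in cell 2.

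An infinite instruction sequence is *cyclic* if the arcs that it offers infinitely often contain a directed cycle with a jump arc.

Cyclic sequences are recognized by an NBA with initial states $1,\dots,r$ and one further state $h$, which is its only accepting state. From a cell, the automaton can follow the token in that cell. In addition, it can go from 1 to 2 on $\mathsf{pass}$, and from 1 to $h$ on $\mathsf{jump}$. The state $h$ has the same successors as state 2.

On a cyclic sequence, a run can traverse the cycle forever by waiting for each arc in turn. Conversely, an accepting run eventually uses only recurring arcs, and after that it uses some jump arc twice. That arc lies on a cycle of recurring arcs.

**Effect and Trace.** The effect is
$$\mathsf E=\Box\neg(z_1\wedge z_2)\ \wedge\ \big(\Diamond\mathit{err}\ \vee\ \Box\neg\mathsf{begin}\ \vee\ \text{cyclic}\ \vee\ \Diamond\Box\neg\mathsf{mark}\big).$$
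The four disjuncts take $2$, $1$, $r+1$, and $2$ states, and the first conjunct only removes transitions. So $\mathsf E$ has an NBA with $r+6$ states. Let $\mathsf E_{\mathrm{rec}}$ be the same effect without the last disjunct. It has an NBA with $r+4$ states.

The actual trace is $\pi=(\{\mathit{err}\}\{z_1,\mathit{err}\}^{\ell-1})^\omega$. It satisfies both effects, and the system is deterministic. In both cases we get $\pi|_I\in\mathsf D$, so $\mathsf D$ is the cause.

**Menus.** Let $C=\mathbb Z_{p_1}\times\mathbb Z_{p_2}$ and $K=|C|$. An *option* is a triple $(x,w,x')$ with $x,x'\in C$ and $w\in\{\mathsf{rot},\mathsf{swap},\mathsf{pass},\mathsf{jump},\mathsf{mark}\}^+$. Its *code* is
$$\mathsf{begin}\ \ \mathsf{inc}_1^{\,p_1-x_1}\,\mathsf{chk}_1\,\mathsf{inc}_1^{\,x_1'}\ \ \mathsf{inc}_2^{\,p_2-x_2}\,\mathsf{chk}_2\,\mathsf{inc}_2^{\,x_2'}\ \ w\ \ \mathsf{end}.$$

A *menu* is a finite nonempty set of options. Its *round* lists the codes of all its options, with each instruction $\gamma$ written as the letter $\{\gamma,\mathsf{skip}\}$. These are followed by $\{\#\}$ and by enough letters $\{\mathsf{skip}\}$ to make the length a multiple of $\ell$.

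For $0\le j<\ell$ and a sequence of menus $\vec G=G_0G_1\dots$, we define an input sequence $\rho_j(\vec G)$. It consists of $\{\mathsf{skip}\}^j$ followed by the rounds of $G_0,G_1,\dots$, with $z_2$ added at every position divisible by $\ell$. For fixed $j$, the letters of a round depend only on its menu.

**Definition 4 (Witness).** A *witness* for $\vec G$ is a sequence of options $(x_i,w_i,x_{i+1})\in G_i$, for all $i$ from some $i_0$ on, such that $w_{i_0}w_{i_0+1}\dots$ is not cyclic and contains $\mathsf{mark}$ infinitely often. For the effect $\mathsf E_{\mathrm{rec}}$, the condition on $\mathsf{mark}$ is dropped.

The next two lemmas hold for both effects.

**Lemma 5.** *We have $\rho_j(\vec G)\in\mathsf D$ iff $\vec G$ has no witness.*

Given an NBA for $\mathsf D$, let $R_j$ be the set of states that occur at a boundary between rounds in an accepting run on some word $\rho_j(\vec G)$.

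**Lemma 6.** *The sets $R_0,\dots,R_{\ell-1}$ are pairwise disjoint.*

### 5.2 Proving the Lower Bound

For distinct cells $c,d$, let $\mathsf{pass}(c,d)$ be a word that moves the tokens in $c,d$ to cells $1,2$, executes $\mathsf{pass}$, and undoes the permutation. Define $\mathsf{jump}(c,d)$ in the same way.

For an ordered partition $P$ of $[r]$, let $w_P$ be the concatenation of

- all words $\mathsf{pass}(c,d)$ with $c\ne d$ and $P(c)=P(d)$, and
- all words $\mathsf{jump}(c,d)$ with $P(c)>P(d)$.

This word returns every token to its cell.

**Lemma 7.** *Let $P_0,P_1,\dots$ be ordered partitions of $[r]$ that all have the same number of blocks. Then $w_{P_0}w_{P_1}\dots$ is not cyclic iff the sequence of partitions is eventually constant.*

So the opponent must eventually commit to one partition. We give each partition its own linear order on $C$, and we show that different choices of these orders require different states.

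**Proposition 3.** *Every NBA for the cause of $\mathsf E$ has at least $\ell\cdot(K!)^{\mathrm{Fub}(r)/r}$ states.*

To obtain Theorem 1(b), take $r=n-6$, $p_1=\lfloor(m-5)/4\rfloor$, and $p_2=\max(1,s-2)$. Then $K\ge\max(2,k/24)$, so $\log K!=\Omega(k\log k)$. By (1), we also have $\mathrm{Fub}(r)/r=\Omega(n^{-7}\mathrm{Fub}(n))$.

### 5.3 Recurrence and Persistence Effects

Carelli et al. [3] leave the same gap in $n$ for these two classes. The two gaps close at opposite ends.

**Theorem 2.** *The effect $\mathsf E_{\mathrm{rec}}$ is a recurrence property. Every NBA for its cause has at least $\ell\binom{N}{N/2}$ states, where $N=r!\,K$. Hence, for $n\ge6$ and $m\ge13$, causes of recurrence effects can require $\ell\cdot2^{\Omega((n-4)!\,k)}$ states.*

For $\le^{\mathit{subset}}$, this matches the upper bound $\ell\cdot3^{2^{O(n\log n)}m}$ of [3]. The proof differs from that of Proposition 3, because the opponent must now be able to change the stored order from round to round.

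**Proposition 4.** *If the effect is a persistence property and $k\ge2$, then $\mathsf D$ has an NBA with $\ell\cdot2^{2^{O(n)}k\log k}$ states.*

This follows by inserting a translation of Boker and Kupferman [10] into the construction of [2]. It matches the lower bounds $2^{2^{\Omega(n)}}$ and $2^{\Omega(m\log m)}$ of [3].

## 6 Related Work

Coenen et al. [1] introduced temporal causality, and Beutner et al. [11] implemented cause checking and sketching. The closest works to ours are [2], whose characterization we use and whose size bound we improve, and [3]. The latter already determines the dependence on the system size alone, and it treats safety and guarantee effects. Frenkel and Rutman Moshe [12] study sufficient reasons and contrastive explanations, which are different notions of explanation for reactive systems.

Cause synthesis is a form of universal projection. For finite words, Haase and Piórkowski [13] show that this operation requires a doubly exponential blow-up.

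Several of our tools come from Büchi complementation. The ordinal argument in Lemma 1 is a progress measure in the sense of Klarlund [14]. Linear preorders on reachable states also appear in slice-based complementation [15], where they are computed from the input. Ours are chosen freely by the opponent. The nested certificates of Lemma 4 follow the pattern of Rabin measures [16].

Allowing a thread to descend in an order is related to the ε-complete automata of Casares and Ohlmann [17] and to Idir's ordered Büchi automata [18]. Both were introduced to characterize positional languages.

The splicing argument for linear orders in Proposition 3 is Michel's [9]. Our token automaton adapts his cycle condition, and the words $w_P$ resemble the words that Yan [4] associates with rankings. The rerouting of cycles in the proof of Theorem 2 is in the spirit of Kotzig's work on Euler tours with forbidden transitions [19].

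## 7 Conclusion

The worst-case size of a temporal cause is governed by the number of ordered partitions of the states of the effect automaton. This number is exponentially smaller than the worst-case size of a complement of the effect, and our algorithm attains the resulting bound.

A factor polynomial in $n$ remains between our exponents. For recurrence effects and a fixed system, we place the exponent between about $(n/e)^n$ and $(0.53n)^n$, and its exact base is open. Our results concern effects given as automata, and we claim no improvement for LTL effects, whose negation can be translated directly. We have not implemented the algorithm.

## Appendix: Omitted Proofs

### A.1 Proofs for Section 4

**Proof of Lemma 1.**

"⇒": Let $\rho\in\mathsf D$, and consider a fair $\rho$-path with label sequence $\sigma$ and partitions $P_0,P_1,\dots$. Then $\sigma\le_\pi\rho$, so $\mathcal A$ has an accepting run $q_0q_1\dots$ on $\sigma$. The indices $P_i(q_i)$ form a thread, and its $i$-th link is strong whenever $q_i\in F$. So the path is covered.

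"⇐": Let $\rho\notin\mathsf D$, and take a trace $\sigma\le_\pi\rho$ that $\mathcal A$ rejects. Let $X_i$ be the set of states reachable after $i$ letters of $\sigma$. The run graph has the vertices $(q,i)$ with $q\in X_i$, and an edge from $(q,i)$ to $(q',i+1)$ whenever $q'\in\Delta(q,\sigma[i])$.

Write $u\succ u'$ if some path from $u$ to $u'$ contains an edge that leaves a vertex with an accepting state. An infinite descending chain would give an accepting run, so this relation is well-founded. Let
$$o(u)=\sup\{o(u')+1\mid u\succ u'\}$$
be its ordinal rank. For an edge from $u$ to $u'$, every vertex below $u'$ is also below $u$, so $o(u)\ge o(u')$. If the state of $u$ is accepting, then $u\succ u'$ and the inequality is strict.

Let $P_i$ group the states $q\in X_i$ by the value $o(q,i)$, in increasing order. Let $\alpha_i(j)$ be the value on block $j$. There is a fair $\rho$-path with label sequence $\sigma$ and these partitions. If its $i$-th edge links $j$ to $j'$ by means of $q,q'$, then
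$$\alpha_{i+1}(j')\le o(q',i+1)\le o(q,i)\le\alpha_i(j).$$
For a strong link, $q$ and $q'$ can be chosen so that one of these inequalities is strict. Ordinals cannot decrease infinitely often, so no thread has infinitely many strong links. The path is therefore not covered. ∎

**Proof of Lemma 2.** Let $\theta$ be the pointer, and let the thread have index $j_i$ at the $i$-th vertex $v_i$. Suppose that $j_i\le\theta(v_i)$ and $j_{i+1}\ge\theta(v_{i+1})$. Then both are equalities, since otherwise (Mon) would make the link from $\theta(v_i)$ to $\theta(v_{i+1})$ strong. It follows that

- $j_i=\theta(v_i)$ implies $j_{i+1}\le\theta(v_{i+1})$, and
- $j_i<\theta(v_i)$ implies $j_{i+1}<\theta(v_{i+1})$.

So a thread that starts on $\theta$ and leaves it stays strictly below it from then on. ∎

**Proof of Lemma 3.** For an edge $e$ and an index $j$ at its source, let $\mu_e(j)$ be the largest index to which $e$ links $j$, or $0$ if there is none. Put $\mu_e(0)=0$. By (Mon), the map $\mu_e$ is monotone.

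For a finite path $w$, let $\mu_w$ be the composition of these maps along $w$. For the empty path it is the identity. By monotonicity and (Mon), every nonempty path $w$ and all indices $j,j'\ge1$ satisfy
$$w\text{ has a thread from }j\text{ to }j'\iff j'\le\mu_w(j).\tag{3}$$

Fix a fair vertex $v_0$, and let $b$ be the number of blocks of its partition. A *loop* is a nonempty path from $v_0$ to $v_0$. Loops exist by assumption. Put
$$J=\{j\in\{0,\dots,b\}\mid \mu_w(j)\ge j\text{ for every loop }w\}.$$
Note that $0\in J$.

*Claim. For some $j\in J\setminus\{0\}$, some loop has a thread from $j$ to $j$ that contains a strong link.*

Suppose not. Then every loop $w$ fixes $J$ pointwise. Indeed, if $\mu_w(j)>j$ for some $j\in J$, then $j\ne0$. Take a thread from $j$ to $\mu_w(j)$ and lower its last index to $j$. By (Mon), its last link becomes strong, contrary to our supposition.

Every index outside $J$ is strictly decreased by some loop, so a suitable concatenation of loops maps it into $J$. Start with any loop $w$. For $j=1,\dots,b$ in turn, append loops to $w$ that take the current value $\mu_w(j)$ into $J$. Values already in $J$ stay fixed. We obtain a loop $w$ such that $\mu_w$ has its image in $J$.

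The path $w^\omega$ is fair and hence covered. Its thread takes some index $j\ge1$ at infinitely many boundaries between copies of $w$. So for some $d\ge1$, the loop $w^d$ has a thread from $j$ to $j$ with a strong link. Put $j'=\mu_{w^d}(j)$. Then $j'\in J$, and $j'\ge j$ by (3).

If $j'=j$, this contradicts our supposition. If $j'>j$, take a thread on $w^d$ from $j$ to $j'$ and raise its first index to $j'$. By (Mon), the result is a thread from $j'$ to $j'$ with a strong link, which is again a contradiction. This proves the claim.

Take $j$ as in the claim, and define
$$\theta(v)=\min\{\mu_u(j)\mid u\text{ is a possibly empty path from }v_0\text{ to }v\}.$$
Since $j\in J$, we have $\theta(v_0)=j$. We also have $\theta(v)\ge1$ for all $v$, since otherwise strong connectivity would give a loop that maps $j$ to $0$.

For an edge $e$ from $v$ to $v'$, extending a minimizing path by $e$ shows that $\theta(v')\le\mu_e(\theta(v))$. By (3), $\theta$ is a pointer. If it were tight, then the thread from the claim would coincide with $\theta$ by Lemma 2. That is impossible, because this thread has a strong link. ∎

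**Proof of Lemma 4.** Call a strongly connected component *relevant* if it contains an edge and a fair vertex. We define graphs $H_1\supseteq H_2\supseteq\cdots$ on the same vertex set, where $H_1$ is the given graph.

Given $H_i$, use Lemma 3 to choose a non-tight pointer on each of its relevant components. Let $\theta_i$ agree with these pointers and have value 1 elsewhere. Let $H_{i+1}$ consist of those edges of $H_i$ that lie inside a relevant component and tightly link the values of $\theta_i$.

*The graph $H_{n+1}$ has no relevant component.* Let $Z$ be a relevant component of $H_i$, and let $h<i$. The edges of $Z$ belong to $H_{h+1}$, so $\theta_h$ is a tight pointer on $Z$. Suppose that $\theta_h(v)=\theta_i(v)$ for some $v\in Z$. Take a closed path from $v$ through all vertices of $Z$, and apply Lemma 2 to the thread that $\theta_i$ defines on it. We get $\theta_i=\theta_h$ on $Z$, although $\theta_i$ is not tight on $Z$. Hence $\theta_h(v)\ne\theta_i(v)$ for all $v\in Z$.

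A vertex in a relevant component of $H_{n+1}$ also lies in a relevant component of every earlier graph. It would therefore have $n+1$ distinct indices, but its partition has at most $n$ blocks.

*The annotation $(\theta_1,\dots,\theta_n)$ certifies all fair paths.* If a fair infinite path has a suffix in $H_i$, then it eventually stays inside a relevant component of $H_i$. So there is a largest such $i$, and $i\le n$. From some point on, all edges of the path tightly link $\theta_1,\dots,\theta_{i-1}$ and link $\theta_i$. These edges have level at least $i$, and those of level $i$ are good. Infinitely many of them lie outside $H_{i+1}$ and thus have level $i$. So the path is certified. ∎

**Proof of Proposition 2.** The automaton $\mathcal C$ has $\ell\cdot n^{nM}\cdot2^{O(nM\log(nM))}$ states, which gives the size bound.

By construction, $\mathcal C$ accepts $\rho$ iff there are tables $\Theta_0,\Theta_1,\dots$ such that every fair $\rho$-path $v_0v_1\dots$ is certified when $v_i$ is annotated with $\Theta_i(v_i)$. Certified paths are covered, so Lemma 1 gives $\mathcal L(\mathcal C)\subseteq\mathsf D$.

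For the converse, first let $\rho\in\mathsf D$ be lasso-shaped. Choose a common lasso for $\pi|_I$ and $\rho$. Form the configuration graph whose vertices are the pairs $(i,v)$ of a position of this lasso and a configuration. It has an edge from $(i,v)$ to $(i',v')$ for each $(\pi[i]\cap I,\rho[i])$-edge from $v$ to $v'$, where $i'$ is the position after $i$. Keep only the vertices reachable from pairs $(0,v)$ with $v$ initial.

Every fair infinite path in this graph is a suffix of a fair $\rho$-path, so it is covered by Lemma 1. Lemma 4 then gives an annotation that certifies all these paths. Unrolling the lasso turns the annotation into a sequence of tables, with arbitrary entries for unreachable configurations. Every $\rho$-path is a path in the graph, so these tables show that $\mathcal C$ accepts $\rho$.

By Proposition 1, the language $\mathsf D\setminus\mathcal L(\mathcal C)$ is ω-regular. We have shown that it contains no lasso-shaped word, so it is empty. ∎

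### A.2 Proofs for Section 5

**Proof of Lemma 5.** Put $\rho=\rho_j(\vec G)$. Suppose that a trace $\sigma\le_\pi\rho$ violates the effect.

Since $\sigma\le_\pi^{\mathit{subset}}\rho$, each input in $\sigma[i]$ occurs in $\pi[i]$ or in $\rho[i]$. So the instructions of $\sigma[i]$ come from $\rho[i]$. Moreover, $z_1$ can occur only at positions not divisible by $\ell$, and $z_2$ only at positions divisible by $\ell$. Thus $\sigma$ satisfies $\Box\neg(z_1\wedge z_2)$, and it must violate every disjunct of the effect.

In particular, $\mathit{err}$ never occurs. So all letters of $\sigma$ are proper, format (2) is respected, and counter 1 never fails. Since $\rho$ contains improper letters, we have $\sigma|_I\ne\rho$. Hence counter 2 never fails on $\sigma|_I\oplus\pi|_I$, which has the same instructions as $\sigma$.

The format forces $\sigma$ to keep or skip each code as a whole. Some $\mathsf{begin}$ occurs, say first in round $i_0$. The format then forces $\sigma$ to keep exactly one code in each round $i\ge i_0$. Let $(x_i,w_i,x_i')$ be the corresponding option.

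The checks in the first kept code succeed, since both counters are $\bot$. After the code of round $i$, the counters hold $x_i'$. The next checks therefore succeed exactly if $x_i'=x_{i+1}$. Instructions outside the words $w_i$ do not move tokens, offer arcs, or contribute marks. So the remaining violated disjuncts say that the chosen options form a witness.

Conversely, take a witness. Keep its codes and all instructions $\#$, choose $\mathsf{skip}$ everywhere else, and take the clock signals from $\pi$. By the same observations, the resulting trace $\sigma$ satisfies $\sigma\le_\pi\rho$ and violates the effect. ∎

**Proof of Lemma 6.** Suppose that a state lies in $R_j\cap R_{j'}$ with $j\ne j'$. Follow the first accepting run up to this state and the second from there on. The two cuts are at positions congruent to $j$ and $j'$ modulo $\ell$. So the automaton accepts a word $\rho$ that contains $z_2$ at some position $i$ not divisible by $\ell$.

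Let $\sigma$ be the trace whose inputs are those of $\pi$, with $z_2$ added at position $i$. Then $\sigma\le_\pi\rho$. But $\sigma[i]$ contains both $z_1$ and $z_2$, so $\sigma$ violates the effect. Hence $\rho\notin\mathsf D$, a contradiction. ∎

**Proof of Lemma 7.** Suppose that the sequence is eventually equal to $P$. Then no recurring arc increases $P$, and every recurring jump arc decreases it. So no cycle of recurring arcs contains a jump arc.

Otherwise, two distinct partitions $P,P'$ occur infinitely often. Both have the same number $b$ of blocks. We claim that there are $c,d$ with $P(c)>P(d)$ and $P'(c)\le P'(d)$.

If not, choose any representatives $c_1,\dots,c_b$ with $P(c_j)=j$. Their $P'$-values are strictly increasing and lie in $[b]$, so $P'(c_j)=j$. Since the representatives were arbitrary, we would get $P=P'$.

Now $w_P$ offers a jump arc from $c$ to $d$, and $w_{P'}$ offers an arc from $d$ to $c$. So the instruction sequence is cyclic. ∎

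**Proof of Proposition 3.** Choose $b\in[r]$ such that the set $U$ of ordered partitions of $[r]$ with $b$ blocks has size at least $\mathrm{Fub}(r)/r$. For each family ${\prec}=(\prec_P)_{P\in U}$ of strict linear orders on $C$, define the menu
$$G_\prec=\{(x,w_P,x)\mid P\in U,\ x\in C\}\ \cup\ \{(x,\,w_P\,\mathsf{mark},\,x')\mid P\in U,\ x\prec_Px'\}.$$

The sequence $G_\prec^\omega$ has no witness. By Lemma 7, a witness would eventually use a single partition $P$. From then on, its counter value would never decrease in $\prec_P$ and would increase at each mark. So it would contain only finitely many marks.

Fix an NBA for $\mathsf D$ and some $j<\ell$. By Lemma 5, there is an accepting run on $\rho_j(G_\prec^\omega)$. Choose a state $y_\prec\in R_j$ that occurs at infinitely many round boundaries of this run. Then some positive number of rounds of $G_\prec$ leads from $y_\prec$ back to itself through an accepting state.

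Suppose that $y_\prec=y_{\prec'}$ for two distinct families. By alternating between the two return paths, the automaton accepts $\rho_j(\vec G)$ for some $\vec G\in\{G_\prec,G_{\prec'}\}^\omega$ that contains both menus infinitely often.

Choose $P\in U$ and $x,x'\in C$ with $x\prec_Px'$ and $x'\prec'_Px$. Select options as follows, always using $P$ and starting at $x$:

- At $x$ with menu $G_\prec$, take the marked option to $x'$.
- At $x'$ with menu $G_{\prec'}$, take the marked option to $x$.
- In all other cases, take the unmarked option that keeps the current value.

This is a witness for $\vec G$, which contradicts Lemma 5. Hence the states $y_\prec$ are distinct, and $|R_j|\ge(K!)^{|U|}$. Summing over $j$ with Lemma 6 gives the bound. ∎

**Proof of Theorem 2.** A deterministic Büchi automaton can track the positions of all tokens and check that a given arc is offered infinitely often. Being cyclic is a finite union of finite intersections of such conditions. The other components of $\mathsf E_{\mathrm{rec}}$ also have deterministic Büchi automata. So $\mathsf E_{\mathrm{rec}}$ is a recurrence property.

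*Storing a permutation.* View a permutation $\tau$ of $[r]$ as an ordered partition into singletons. Let $w_{\tau,\tau'}$ be $w_\tau$ followed by a word over $\{\mathsf{rot},\mathsf{swap}\}$ that moves the token in each cell $c$ to cell $\tau'^{-1}(\tau(c))$.

Consider a word $w_{\tau_0,\tau_0'}w_{\tau_1,\tau_1'}\dots$. Its $i$-th factor ranks each token by the $\tau_i$-value of the cell that the token occupies when the factor starts. It offers exactly the jump arcs from higher to lower tokens. Factors $i$ and $i+1$ give the same ranking iff $\tau_i'=\tau_{i+1}$. A single ranking offers no cycle, while two distinct rankings offer a pair of opposite jump arcs. Therefore
$$w_{\tau_0,\tau_0'}w_{\tau_1,\tau_1'}\dots\text{ is not cyclic}\iff\tau_i'=\tau_{i+1}\text{ for almost all }i.\tag{4}$$

*The menus.* Let $Y$ be the set of pairs $(\tau,x)$ of a permutation of $[r]$ and an element of $C$. Its size $N=r!\,K$ is even. For each $X\subseteq Y$ of size $N/2$, put
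$$G_X=\{(x,w_{\tau,\tau'},x')\mid(\tau,x)\notin X,\ (\tau',x')\in X\}.$$
From (4) we get two facts.

(i) The sequence $G_X^\omega$ has no witness. In a witness, some option would end in the same pair in which the next option starts. This pair would lie both inside and outside $X$.

(ii) If $X_i\ne X_{i+1}$ for almost all $i$, then $G_{X_0}G_{X_1}\dots$ has a witness. The sets have equal size, so for all large $i$ we can choose $(\tau_{i+1},x_{i+1})\in X_i\setminus X_{i+1}$. The options $(x_i,w_{\tau_i,\tau_{i+1}},x_{i+1})$, for large $i$, form a witness.

*Counting states.* Fix an NBA for $\mathsf D$ and some $j<\ell$. An *$X$-step* is a path of this NBA between two states of $R_j$ that reads one round of $G_X$, with the clock signals for offset $j$.

By (i) and Lemma 5, there is an accepting run on $\rho_j(G_X^\omega)$. For some states $y,y'$, this run contains infinitely many $X$-steps from $y$ to $y'$ that visit an accepting state. Take one of them, followed by a shortest sequence of $X$-steps from $y'$ back to $y$. This gives a cycle $Z_X$ of $X$-steps whose starting states are pairwise distinct. We say that these states lie *on* $Z_X$.

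We claim that in every nonempty family $\mathcal X$ of such sets, some cycle $Z_X$ has a state that lies on no other cycle of the family.

Suppose not. For each state $y$ on one of these cycles, the set $\{X\in\mathcal X\mid y\text{ lies on }Z_X\}$ then has at least two elements. Choose a permutation $f_y$ of this set without fixed points. Now consider the pairs $(y,X)$ with $X\in\mathcal X$ and $y$ on $Z_X$, and the map
$$(y,X)\mapsto(y',f_{y'}(X)),$$
where $y'$ is the successor of $y$ on $Z_X$. This map is a composition of two permutations of a finite set, so every pair lies on a closed orbit.

Fix any $X\in\mathcal X$, and let $y$ be the start of the accepting step chosen for $Z_X$. The orbit of $(y,X)$ describes a closed sequence of steps through an accepting state, in which cyclically consecutive steps belong to different sets. The state $y$ is reached at a round boundary of $\rho_j(G_X^\omega)$. So the automaton accepts a word $\rho_j(G_{X_0}G_{X_1}\dots)$ with $X_i\ne X_{i+1}$ for almost all $i$. This contradicts (ii) and Lemma 5, and the claim follows.

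Starting with the family of all sets $X$ of size $N/2$, repeatedly remove a set whose cycle has such a private state. The private states found in this way are pairwise distinct, so $|R_j|\ge\binom N{N/2}$. Lemma 6 gives the factor $\ell$.

Finally, $\binom N{N/2}\ge2^{N/2}$. Taking $r=n-4$ and $p_1,p_2$ as in Section 5.2 gives the last assertion of the theorem. ∎

**Proof of Proposition 4.** Boker and Kupferman [10] prove the following: if the language of an $n$-state NBA is recognized by some deterministic co-Büchi automaton, then it is recognized by one with $2^{O(n)}$ states. So the complement of a persistence effect has a deterministic Büchi automaton with $2^{O(n)}$ states.

We now follow the construction of [2]. Take the product of this automaton with the system and the automaton of the similarity relation, and project away the closer trace. The result is an NBA with $2^{O(n)}k$ states. It accepts a pair $(\pi|_I,\rho)$ iff some trace $\sigma\le_\pi\rho$ violates the effect. Its complement has $2^{2^{O(n)}k\log k}$ states. Fixing the first component to the lasso $\pi|_I$ multiplies the size by $\ell$ and yields an NBA for $\mathsf D$. ∎
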